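# Online Bipartite Matching with Heterogeneous Reusable Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider vertex-weighted online bipartite matching in which a matched resource returns after a usage duration. For unit inventories and a single deterministic duration shared by all resources, Delong, Farhadi, Niazadeh, Sivan and Udwani proved a competitive ratio of 0.589, and Cheng recently reached the optimal $1-1/e$. Without a shared duration, the best known ratios are 0.500034 with weights and 0.512 without.

Our first algorithm is 0.568-competitive for arbitrary weights and resource-dependent deterministic durations, and more generally for durations with increasing failure rates. Our second approach gives tight bounds for two fixed-priority rules. Perturbed Greedy is $(1-1/e)$-competitive at unit inventory when failure rates are decreasing. With at least $c$ units of each resource, a deterministic rule attains the optimal deterministic ratio $1-(1+1/c)^{-c}$ for arbitrary duration distributions.

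## 1. Introduction

Servers, vehicles and hospital beds are allocated many times, and different resources rarely take the same time to come back. A platform that assigns them online must therefore compare resources that work on different time scales.

Delong et al. (2024) gave the first algorithms that beat greedy for *online bipartite matching with reusable resources* (OBMRR) at unit inventory. Their main theorem gives a ratio of 0.589 when all resources have the same deterministic duration. Chowdhury (2026) raised this to 0.5994, and Cheng (2026) obtained $1-1/e$, the best ratio possible uniformly over the duration. The constant in that theorem is thus settled. What remains is its hypothesis of a common deterministic duration, whose removal Delong et al. posed as an open problem.

**Problem Formulation.** An instance is a bipartite graph $G=(V,U;E)$ fixed by an oblivious adversary. Resource $i\in V$ has weight $r_i\ge0$ and $c_i$ identical units, with $c_i=1$ unless stated otherwise. Requests $j=1,\dots,|U|$ arrive in order and reveal their neighborhoods $N(j)$. Each is immediately rejected or matched to an available unit of a neighbor $i$, earning $r_i$.

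A unit matched at time $j$ is available again at time $j+D$. The duration $D\in\{1,2,\dots\}\cup\{\infty\}$ is drawn independently for each use from a distribution $F_i$. Write
$$\bar F_i(a)=\Pr[D>a],\qquad h_i(a)=\Pr[D=a\mid D\ge a],$$
with $h_i(a)=1$ if $\Pr[D\ge a]=0$. We call $F_i$ *IFR* if the failure rate $h_i$ is nondecreasing, and *DFR* if it is nonincreasing. Deterministic durations and durations uniform on an interval are IFR. Mixtures of geometric distributions are DFR. The non-reusable case $D=\infty$ belongs to both classes.

The benchmark OPT is the expected reward of the best policy that knows $G$ in advance but learns a duration only after starting that use. An algorithm is $\Gamma$-competitive if its expected reward ALG is at least $\Gamma\cdot\mathrm{OPT}$ on every instance.

**Main Contributions.** Greedy is $1/2$-competitive (Gong et al. 2022). Bei, Tang and Wu (2026) were the first to beat $1/2$ in general. They proved 0.511966 for equal weights and 0.500034 for arbitrary weights. To our knowledge these are the best bounds even for deterministic resource-dependent durations. This leads to our question.

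> *How much of the gap between $1/2$ and $1-1/e$ can be closed when each resource has its own duration?*

**Theorem 1 (Main Result I).** *Break-Even Sharing (Algorithm 1) is 0.568-competitive for vertex-weighted OBMRR with arbitrary deterministic durations $d_i$. The same ratio is achievable when every $F_i$ is a known IFR distribution.*

**Theorem 2 (Main Result II).** *If every $F_i$ is DFR, then Perturbed Greedy is $(1-1/e)$-competitive for vertex-weighted OBMRR.*

**Theorem 3 (Main Result III).** *Let $c=\min_i c_i$. For arbitrary weights and arbitrary distributions $F_i$, there is a deterministic $\big(1-(1+1/c)^{-c}\big)$-competitive algorithm.*

The algorithms of Theorems 2 and 3 need no knowledge of the distributions, and both bounds are tight. Already without reuse, no algorithm beats $1-1/e$ (Karp et al. 1990), and no deterministic algorithm beats $1-(1+1/c)^{-c}$ (Kalyanasundaram and Pruhs 2000). The table compares worst-case ratios over each class, with weights.

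| Resource-dependent durations | Inventory | Previous | This paper |
|---|---|---|---|
| Deterministic or IFR | 1 | 0.500034 (Bei et al.) | 0.568 |
| DFR | 1 | 0.500034 (Bei et al.) | $1-1/e$ |
| Arbitrary | $\ge c$ | $1-1/e-O(\sqrt{\log c/c})$ (Goyal et al.) | $1-(1+1/c)^{-c}$ |

Theorem 1 does not reach $1-1/e$, and on instances with a common duration the earlier guarantees are stronger. For unrestricted distributions at unit inventory, we do not improve on Bei et al.

### 1.1. Further Related Work

*Reusable resources.* Goyal, Iyengar and Udwani (2025) obtain the large-inventory bound in the table when the distributions are known. They also introduce the distribution-oblivious Rank Based Allocation rule and prove it asymptotically optimal in special cases. Theorem 3 analyzes a version of that rule for all distributions. Chowdhury (2026) proves $1-(1+1/c)^{-c}$ for deterministic durations and a weaker, distribution-dependent bound for random ones. We use the same discount factors. Baek and Wang (2023) improve the analysis of greedy when units are likely to return after one step.

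*Primal-dual framework.* We use the window certificate of Delong et al. Theorem 2 concerns the algorithm of Aggarwal et al. (2011) and follows the deletion argument of Devanur, Jain and Kleinberg (2013). Section 4 builds on the resource-by-resource view of Bei et al.

*Online correlated selection.* This technique originates with Fahrbach et al. (2020). Recent work without reuse includes Farhadi and Hajiaghayi (2026) and Huang et al. (2026). Algorithm 1 takes two ideas from Gao et al. (2021): favor resources that have been passed over, and bound joint survival by a product. Remembering a loss for exactly one duration is Cheng's idea. Our priority vector can be read as a belief about the benchmark's choice, in the spirit of posterior matching (Kesselheim et al. 2026).

**Organization.** Section 2 sets up the LP and the certificate. Section 3 proves Theorem 1, and Section 4 proves Theorems 2 and 3. The appendices contain two elementary inequalities and a polynomial-time version of Algorithm 1.

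## 2. LP Relaxation and Primal-Dual Framework

The probabilities $x_{ij}$ with which the benchmark uses the edges are feasible for
$$
\max\sum_{(i,j)\in E}r_ix_{ij}\quad\text{s.t.}\quad \sum_i x_{ij}\le1\ \ \forall j,\qquad \sum_{t\le j}\bar F_i(j-t)\,x_{it}\le c_i\ \ \forall i,j,\qquad x\ge0, \tag{1}
$$
where $x_{ij}=0$ off $E$. Indeed, the left side of the second constraint is the expected number of units of $i$ in use just after request $j$. So the value of (1) is at least OPT.

Section 3 uses a slightly more general deterministic model. A *window instance* has unit inventories and intervals $W_i(j)=\{\ell_i(j),\dots,j\}$, where $\ell_i(j)\le j$ is nondecreasing in $j$ and is revealed by time $j$. Resource $i$ is available at $j$ exactly when it was not matched in $W_i(j)\setminus\{j\}$. The *window LP* is (1) with the resource constraints replaced by $\sum_{t\in W_i(j)}x_{it}\le1$.

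Deterministic durations correspond to $\ell_i(j)=\max\{1,j-d_i+1\}$, and then the two LPs coincide. Deterministic durations with real-valued arrival times also give window instances.

**Lemma 1.** *Suppose that on a window instance there are numbers $\alpha_{it},\beta_j\ge0$ satisfying:*

*(i) $\mathrm{ALG}\ge\sum_{i,t}\alpha_{it}+\sum_j\beta_j$;*

*(ii) $\beta_j+\sum_{t\in W_i(j)}\alpha_{it}\ge\Gamma r_i$ for all $(i,j)\in E$.*

*Then ALG is at least $\Gamma$ times the value of the window LP.*

*Proof.* Multiply (ii) by a feasible $x_{ij}$ and sum over edges. The coefficient of $\beta_j$ is at most one. The coefficient of $\alpha_{it}$ is $\sum_{j:\,t\in W_i(j)}x_{ij}$. If $j^*$ is the last index in this sum, all its indices lie in $[t,j^*]\subseteq W_i(j^*)$, so this coefficient is also at most one. Now apply (i). ∎

We represent random durations by *clocks*. Give each unit $m$, belonging to resource $i$, independent uniform variables $\xi_{m,1},\xi_{m,2},\dots$ on $[0,1]$. A use starting at $t$ ends at
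$$e_m(t)=\min\{\tau>t:\ \xi_{m,\tau}\le h_i(\tau-t)\},\qquad \min\emptyset=\infty. \tag{2}$$
The duration $e_m(t)-t$ has law $F_i$. It depends only on this unit's variables after time $t$, whereas its completed uses depend only on those up to $t$. Hence (2) reproduces the model for every nonanticipating policy.

## 3. First Approach: Break-Even Sharing

The analyses of Periodic Reranking and of Cheng's policy use the fact that adding a resource cannot hurt a request within the same window. With unequal durations this fails.

**Example 1.** Let $d_1=3$ and $d_2=2$, and give resource 1 priority. Three requests have neighborhoods $\{1,2\},\{2\},\{1,2\}$. Without resource 1, resource 2 serves the first and third requests. With resource 1, the first two requests are served and the third finds both resources busy.

We therefore avoid comparing two runs. Each available resource asks for the probability of selection that would pay for its part of the dual constraints. A martingale bound shows that the total asked for seldom exceeds one by much, whatever the durations are.

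Let $a_{ij}$ indicate that $i$ is available at $j$. Let $s_{ij}$ be the probability, given the history, that $j$ is matched to $i$. The *survival level* of $i$ is the random variable
$$q_{ij}=\prod_{t\in W_i(j),\ t<j}(1-s_{it}).$$
It is known at time $j$, and it is almost surely positive when $a_{ij}=1$. Define
$$\varphi(q)=\frac{4-q}{5},\qquad \kappa(q,s)=\varphi(q)-(1-s)\,\varphi\big(q(1-s)\big)=\frac{s(4-2q+qs)}5. \tag{3}$$
For $q,s\in[0,1]$ we have $0\le\kappa(q,s)\le s$, and $\kappa$ is nonincreasing in $q$.

For a *priority* $p\in[0,1]$, put
$$v_{p,q}(s)=s-(1-p)\kappa(q,s).$$
On $[0,1]$ this function is concave with derivative at least $1/5$. Also $v_{p,q}(0)=0$ and $v_{p,q}(1)=1-(1-p)\varphi(q)\ge p\varphi(q)$. So there is a unique *break-even share* $y(p,q)\in[0,1]$, continuous in $p$, with
$$v_{p,q}\big(y(p,q)\big)=p\,\varphi(q). \tag{4}$$

At request $j$, a probability vector $p$ on $N(j)$ determines, for $i\in N(j)$,
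$$y_i=a_{ij}\,y(p_i,q_{ij}),\qquad Y=\sum_{i\in N(j)}y_i,\qquad s_i(p)=\frac{y_i}{\max\{1,Y\}}.$$
With $f=0.032$, it also determines the *deficits*
$$\delta_i(p)=r_i\Big(\mathbb E\big[a_{ij}\varphi(q_{ij})-\kappa(q_{ij},s_i(p))\big]-f\Big). \tag{5}$$
The expectation is over all of the algorithm's earlier random choices. Thus $\delta$ is a deterministic function of $p$ and of the input revealed so far.

> **Algorithm 1: Break-Even Sharing**
>
> For each request $j$ with $N(j)\ne\emptyset$:
>
> 1. Choose, by a fixed rule depending only on $\delta$, a probability vector $p$ on $N(j)$ with $\sum_ip_i\delta_i(p)=\max_{i\in N(j)}\delta_i(p)$.
> 2. Set $s_{ij}=s_i(p)$ for $i\in N(j)$, using the realized availabilities and survival levels.
> 3. Match $j$ to at most one resource, choosing $i$ with probability $s_{ij}$.

The vector in Step 1 exists. There are finitely many histories, so $\delta$ is continuous. By Brouwer's theorem, some $p$ equals the Euclidean projection of $p+\delta(p)$ onto the simplex. This means that $\langle\delta(p),p'-p\rangle\le0$ for every probability vector $p'$, which is the required property. Appendix B replaces this step by a polynomial-time computation at an arbitrarily small loss.

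### 3.1. Competitive ratio analysis using primal-dual

**Dual construction.** Set
$$\alpha_{ij}=r_i\,\mathbb E[\kappa(q_{ij},s_{ij})],\qquad \beta_j=\sum_i r_i\,\mathbb E[s_{ij}-\kappa(q_{ij},s_{ij})].$$
These numbers are nonnegative and sum to ALG, so condition (i) of Lemma 1 holds.

**Dual certification.** Fix a request $j$, and let $p$ be its priority vector. The first lemma shows that $\delta_i(p)$ bounds what the constraint of edge $(i,j)$ needs from $\beta_j$.

**Lemma 2.** *For every $i\in N(j)$, we have $\sum_{t\in W_i(j)}\alpha_{it}\ge(3/5-f)\,r_i-\delta_i(p)$.*

*Proof.* Let $\ell=\ell_i(j)$. For $\ell\le t\le j$, let $u_t$ indicate that $i$ is matched to none of $\ell,\dots,t-1$, and put
$$\tilde q_t=\prod_{\tau=\ell}^{t-1}(1-s_{i\tau}),\qquad \Phi_t=u_t\,\varphi(\tilde q_t).$$
Then $\Phi_\ell=3/5$ and $\Phi_j=a_{ij}\varphi(q_{ij})$. Since $\ell_i(t)\le\ell$, we have $q_{it}\le\tilde q_t$. For $t<j$, (3) therefore gives
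$$\mathbb E[\Phi_t-\Phi_{t+1}\mid\text{history before }t]=u_t\,\kappa(\tilde q_t,s_{it})\le\kappa(q_{it},s_{it}).$$
Summing over $t$ yields
$$\sum_{t=\ell}^{j-1}\alpha_{it}\ge r_i\big(3/5-\mathbb E[a_{ij}\varphi(q_{ij})]\big).$$
Add $\alpha_{ij}$ to both sides and use (5). ∎

Availabilities of different resources may be positively correlated. After division by the survival levels, however, they obey a product bound. Let $M_i=a_{ij}/q_{ij}$, with $M_i=0$ when $a_{ij}=0$.

**Lemma 3.** *For every $S\subseteq V$, we have $\mathbb E\prod_{i\in S}M_i\le1$.*

*Proof.* For $t<j$, let $S_t=\{i\in S:t\in W_i(j)\}$, which is a deterministic set. Define
$$R_t=\frac{\mathbf 1\{t\text{ is matched to no resource in }S_t\}}{\prod_{i\in S_t}(1-s_{it})},$$
with $0/0=0$. Then $\prod_{i\in S}M_i=\prod_{t<j}R_t$ almost surely.

Given the history before $t$, the denominator of $R_t$ is fixed. Its numerator has mean $1-\sum_{i\in S_t}s_{it}\le\prod_{i\in S_t}(1-s_{it})$. Each $R_t$ thus has conditional mean at most one, and the claim follows by iterated expectation. ∎

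The next lemma links break-even shares to the variables $M_i$. Its proof is in Appendix A.

**Lemma 4.** *Let $p\in[0,1]$, $q\in(0,1]$ and $y=y(p,q)$. Then:*

*(a) $e^{6y}\le1+(e^{6p}-1)/q$;*

*(b) $\varphi(q)\,e^{6y}\le\frac35\,e^{6p}/q$.*

We can now show that each resource contributes its share of $\beta_j$.

**Lemma 5.** *For every deterministic probability vector $p$ on $N(j)$ and every $i\in N(j)$,*
$$r_i\,\mathbb E\big[s_i(p)-\kappa(q_{ij},s_i(p))\big]\ge p_i\,\delta_i(p).$$

*Proof.* By (5), it suffices to show that $\mathbb E[L]\le p_if$, where
$$L=a_{ij}\big(p_i\varphi(q_{ij})-v_{p_i,q_{ij}}(s_i(p))\big).$$
Concavity of $v$, together with $v(0)=0$ and (4), gives
$$L\le p_i\,a_{ij}\,\varphi(q_{ij})\Big(1-\frac1{\max\{1,Y\}}\Big).$$
On $w\ge0$, the function $\frac{w}{1+w}e^{-6w}$ is maximized where $6w(1+w)=1$, that is, at $w=(\sqrt{15}-3)/6$. Its value there is $0.05305\ldots<4/75$. Hence
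$$L\le\tfrac4{75}\,p_i\,a_{ij}\,\varphi(q_{ij})\,e^{6(Y-1)}.$$
Apply Lemma 4(b) to resource $i$ and Lemma 4(a) to every other available neighbor. Since $\frac4{75}\cdot\frac35=f$, we obtain
$$L\le p_if\,e^{6(p_i-1)}\,M_i\prod_{k\in N(j)\setminus\{i\}}\big(1+(e^{6p_k}-1)M_k\big).$$
The right side is a multilinear polynomial in the $M_k$ with nonnegative deterministic coefficients. By Lemma 3, its expectation is at most its value when every $M_k$ equals one. That value is $p_if\exp(6\sum_kp_k-6)=p_if$. ∎

*Proof of Theorem 1 for window instances.* Sum Lemma 5 over $i$ and use Step 1 to get
$$\beta_j\ge\sum_ip_i\delta_i(p)=\max_{i\in N(j)}\delta_i(p).$$
With Lemma 2, this gives condition (ii) of Lemma 1 for $\Gamma=3/5-f=0.568$. So Algorithm 1 earns at least 0.568 times the window LP. This covers all deterministic durations $d_i$. ∎

### 3.2. Increasing failure rates

*Proof of Theorem 1 for IFR durations.* Use the clocks (2). Suppose $t<t'$ and $e_i(t')=\tau<\infty$. Then $\xi_{i,\tau}\le h_i(\tau-t')\le h_i(\tau-t)$, so $e_i(t)\le\tau$. Thus $e_i$ is nondecreasing, and
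$$W_i(j)=\{t\le j:\ e_i(t)>j\}$$
defines a window instance. The window $W_i(j)$ depends only on the clocks up to time $j$.

The algorithm can generate the clocks from the returns it observes. Just before request $\tau$, it samples $\xi_{i,\tau}$ as follows.

- If $i$ was in use just after request $\tau-1$, in a use started at $t$, sample uniformly from $[0,h_i(\tau-t)]$ if $i$ has now returned. Otherwise sample uniformly from $(h_i(\tau-t),1]$.
- If $i$ was idle, sample uniformly from $[0,1]$.

Given all earlier clocks and selection coins, these variables are independent and uniform. So the whole array $\xi$ is i.i.d. uniform, independent of the selection coins, and consistent with the actual returns.

Run Algorithm 1 on the resulting windows, treating them as fixed input in (5). Conditional on $\xi$, it earns at least 0.568 times the value $\mathrm{LP}(\xi)$ of the window LP. If the benchmark is run on the same clocks, its schedule is feasible for that LP. Hence $\mathrm{OPT}\le\mathbb E[\mathrm{LP}(\xi)]$, and averaging over $\xi$ completes the proof. ∎

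## 4. Second Approach: Fixed Priorities

A *fixed-priority rule* gives each unit $m$ of resource $i$ a bid $b_m\in[0,r_i]$ at the outset, independently of the durations. It matches each request to the available neighboring unit with the highest bid, breaking ties by a fixed order. Let $\pi_j$ be the winning bid at $j$, or zero if $j$ is unmatched.

### 4.1. A certificate for arbitrary durations

For a set $B$ of requests, let $\mathrm{Scan}_m(B)$ be the requests that unit $m$ takes if it goes through its neighbors in $B$ in order, accepting whenever it is available. Let $B_m$ be the set of requests not taken by units of higher priority than $m$.

As Bei et al. observe, $m$ serves exactly $\mathrm{Scan}_m(B_m)$. By induction on priority, $B_m$ is determined by the bids and the clocks of higher-priority units. In particular, it is independent of the clock of $m$.

The next lemma extends their residual schedule comparison from policies to LP solutions. Its proof uses time reversal, which Delong et al. also use in their analysis of online correlated rental.

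**Lemma 6.** *Let $x$ be feasible for (1), let $m$ be a unit of $i$, and let $B$ be a fixed set of requests. Then*
$$\mathbb E|\mathrm{Scan}_m(B)|\ge\frac1{c_i}\sum_{t\in B}x_{it}.$$

*Proof.* We may assume that every request in $B$ is adjacent to $i$. Let $w_t$ be the probability that the scan takes $t$. Just after any $j\in B$, exactly one use is in progress, so
$$\sum_{t\in B,\ t\le j}w_t\,\bar F_i(j-t)=1\qquad(j\in B).$$
Scanning $B$ with time reversed gives probabilities $z_j\ge0$ such that
$$\sum_{j\in B,\ j\ge t}z_j\,\bar F_i(j-t)=1\qquad(t\in B).$$
It follows that every vector $(\zeta_t)_{t\in B}$ satisfies
$$\sum_{t\in B}\zeta_t=\sum_{j\in B}z_j\sum_{t\in B,\ t\le j}\zeta_t\,\bar F_i(j-t).$$
The inner sums equal one for $\zeta_t=w_t$, and are at most one for $\zeta_t=x_{it}/c_i$. ∎

**Lemma 7.** *For every fixed-priority rule and every $x$ feasible for (1),*
$$\mathrm{ALG}\ge\sum_{(i,j)\in E}x_{ij}\ \mathbb E\Big[\pi_j+\frac1{c_i}\sum_{m\text{ unit of }i}(r_i-b_m)\,\mathbf 1\{j\in B_m\}\Big]. \tag{6}$$

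*Proof.* The realized reward is
$$\sum_j\pi_j+\sum_i\sum_{m\text{ unit of }i}(r_i-b_m)\,|\mathrm{Scan}_m(B_m)|.$$
For the first sum, use $\sum_ix_{ij}\le1$. For each term of the second, condition on the bids and the other units' clocks, and apply Lemma 6. ∎

### 4.2. Decreasing failure rates

Here $c_i=1$. Perturbed Greedy draws independent uniform ranks $\rho_i\in[0,1]$ and sets $b_i=r_i(1-e^{\rho_i-1})$. Let $\pi_j^{-i}$ be the winning bid at $j$ when $i$ is deleted and all other bids and clocks are kept.

Under DFR durations, the clocks rule out the behavior of Example 1. Couplings of this kind are classical in renewal theory (Brown 1980).

**Lemma 8.** *If every distribution is DFR, then $\pi_j\ge\pi_j^{-i}$ for all $i$ and $j$, on every realization.*

*Proof.* Fix a resource $k$. We first show that its uses are nested:
$$t\le t'<e_k(t)\quad\Longrightarrow\quad e_k(t')\le e_k(t). \tag{7}$$
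This is trivial if $e_k(t)=\infty$. Otherwise, with $\tau=e_k(t)$, we have $\xi_{k,\tau}\le h_k(\tau-t)\le h_k(\tau-t')$, which gives (7).

Next we show that the map $B\mapsto B\setminus\mathrm{Scan}_k(B)$ preserves inclusion. Let $B'\subseteq B$, and let $j\in B'$ be a neighbor of $k$ that the scan of $B'$ does not take. Then some neighbor $t'\in B'$ has $t'<j<e_k(t')$. Since $t'\in B$, the scan of $B$ takes some $t\le t'$ with $e_k(t)>t'$. By (7), $e_k(t)>j$, so that scan does not take $j$ either.

Finally, process the resources in priority order, with and without $i$. The sets of remaining requests agree until $i$ is reached. Just after $i$, the remaining set in the run with $i$ is contained in the other one, and each later resource preserves this inclusion. So if $k$ takes $j$ in the run without $i$, then $k$ or a resource of higher priority takes $j$ in the run with $i$. ∎

*Proof of Theorem 2.* Fix an edge $(i,j)$ with $r_i>0$. Condition on everything except $\rho_i$, which fixes $\theta=\pi_j^{-i}$. Resources of higher priority than $i$ behave identically in both runs, so $b_i>\theta$ implies $j\in B_i$. By Lemma 8, the conditional expectation of the bracket in (6) is at least
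$$\theta+\int_0^1r_ie^{\rho-1}\,\mathbf 1\{r_i(1-e^{\rho-1})>\theta\}\,d\rho=\theta+\big((1-1/e)r_i-\theta\big)^+\ge(1-1/e)\,r_i.$$
Apply Lemma 7 with an optimal $x$. ∎

### 4.3. Arbitrary durations with several units

*Proof of Theorem 3.* For resource $i$, let $g_k=(1+1/c_i)^{k-c_i}$ for $0\le k\le c_i$. Then $g_{c_i}=1$ and $g_{k+1}-g_k=g_k/c_i$. Number its units $0,\dots,c_i-1$, and give unit $k$ the bid $r_i(1-g_k)$.

Fix an edge $(i,j)$ and a realization. Let $n$ be the number of units of $i$ whose bids exceed $\pi_j$. These are units $0,\dots,n-1$, and $j\in B_m$ for each such unit $m$. Moreover $\pi_j\ge r_i(1-g_n)$, including when $n=c_i$. The bracket in (6) is therefore at least
$$r_i(1-g_n)+\frac{r_i}{c_i}\sum_{k<n}g_k=r_i(1-g_0)=r_i\big(1-(1+1/c_i)^{-c_i}\big).$$
The last factor increases with $c_i$, so Lemma 7 gives the theorem. ∎

## 5. Conclusion

A ratio well above $1/2$ does not require a common usage duration. For deterministic and IFR durations, survival levels give a product bound that replaces the usual comparison of two runs. For DFR durations that comparison remains valid, and the classical algorithm is optimal.

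**Open problems.** For resource-dependent deterministic durations, the optimal ratio lies between 0.568 and $1-1/e$, and determining it is the main remaining question. We chose $\varphi$ and the exponent 6 to keep the proof short, and do not claim that they are optimal. It is also open whether a comparable guarantee holds at unit inventory for arbitrary distributions, or for instances that mix IFR and DFR resources.

## References

- Aggarwal G, Goel G, Karande C, Mehta A (2011). Online vertex-weighted bipartite matching and single-bid budgeted allocations. *SODA*.
- Baek J, Wang S (2023). Leveraging reusability: Improved competitive ratio of greedy for reusable resources. arXiv:2304.03377.
- Bei X, Tang ZG, Wu W (2026). Beating one half for online bipartite matching with reusable resources. arXiv:2610.01993.
- Brown M (1980). Bounds, inequalities, and monotonicity properties for some specialized renewal processes. *Annals of Probability* 8.
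- Cheng Y (2026). Achieving $1-1/e$ in online matching with unit-capacity reusable resources. arXiv:2611.40846.
- Chowdhury P (2026). Optimal deterministic matching of reusable resources. arXiv:2612.01684.
- Delong S, Farhadi A, Niazadeh R, Sivan B, Udwani R (2024). Online bipartite matching with reusable resources. *Mathematics of Operations Research*. arXiv:2110.07084.
- Devanur NR, Jain K, Kleinberg RD (2013). Randomized primal-dual analysis of RANKING for online bipartite matching. *SODA*.
- Fahrbach M, Huang Z, Tao R, Zadimoghaddam M (2020). Edge-weighted online bipartite matching. *FOCS*.
- Farhadi A, Hajiaghayi M (2026). A 0.6-competitive algorithm for edge-weighted online bipartite matching with free disposal. arXiv:2611.06896.
- Freund Y, Schapire RE (1997). A decision-theoretic generalization of on-line learning and an application to boosting. *Journal of Computer and System Sciences* 55.
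- Gao R, He Z, Huang Z, Nie Z, Yuan B, Zhong Y (2021). Improved online correlated selection. *FOCS*.
- Gong XY, Goyal V, Iyengar G, Simchi-Levi D, Udwani R, Wang S (2022). Online assortment optimization with reusable resources. *Management Science* 68.
- Goyal V, Iyengar G, Udwani R (2025). Asymptotically optimal competitive ratio for online allocation of reusable resources. *Operations Research*. arXiv:2002.02430.
- Huang Z, Patton K, Yang P, Zhao J (2026). Online correlated exponential clocks. arXiv:2611.11133.
- Kalyanasundaram B, Pruhs KR (2000). An optimal deterministic algorithm for online b-matching. *Theoretical Computer Science* 233.
- Karp RM, Vazirani UV, Vazirani VV (1990). An optimal algorithm for on-line bipartite matching. *STOC*.
- Kesselheim T, Molinaro M, Patton K, Singla S (2026). Online algorithms via minimax and posterior matching. arXiv:2608.01616.

## Appendix A. Proof of Lemma 4

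Put $z=1-q$, and define
$$H(s)=5\big(v_{p,q}(s)-p\varphi(q)\big)=s\big[3-2z+2p(1+z)-(1-p)qs\big]-p(3+z).$$
If $s\ge0$ and $H(s)\ge0$, then $y\le s$. For $s\le1$ this follows from the monotonicity of $v_{p,q}$, and for $s>1$ it is trivial. We also use the standard inequalities
$$\ln(1+w)\ge\frac{2w}{2+w}\quad(w\ge0),\qquad \frac1{1-e^{-w}}\le\frac1w+\frac12+\frac w{12}\quad(w>0). \tag{8}$$
The second is $\coth u\le1/u+u/3$ at $u=w/2$.

**Part (a).** The case $p=0$ is immediate, so let $p>0$. Set $u=1-e^{-6p}$ and $\gamma=3p+3qp^2$. The claim is equivalent to $6(y-p)\le\ln(1+uz/q)$. By (8),
$$\ln\Big(1+\frac{uz}q\Big)\ge\frac{z}{q/u+z/2}\ge\frac{6pz}{q+\gamma}.$$
It therefore suffices to prove $H(s)\ge0$ for
$$s=p+\frac{pz}{q+\gamma}=\frac{p(1+\gamma)}{q+\gamma}.$$
For this $s$,
$$\frac ps=1-\frac z{1+\gamma},\qquad qs=p\Big(1-\frac{z\gamma}{q+\gamma}\Big)\le p\Big(1-\frac{z\gamma}{1+\gamma}\Big).$$
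Substituting these gives
$$\frac{(1+\gamma)H(s)}s\ge z^2+2pz+p+p^2+\gamma\big[p+p^2-z(3-3p+p^2)\big].$$
Since $\gamma=3p+3p^2-3p^2z$, the right side equals $Az^2-Bz+C$, where
$$A=1+9p^2-9p^3+3p^4>0,\qquad B=7p-3p^3+6p^4,\qquad C=p+4p^2+6p^3+3p^4.$$
Expanding, and using $p^5\le p^3$,
$$4AC-B^2=p\,(4-33p+60p^2+162p^3-69p^5)\ge p\,\big[(4-35p+80p^2)+2p(5p-1)^2\big].$$
This is positive because $35^2<4\cdot4\cdot80$. Hence $H(s)\ge0$.

**Part (b).** Since $5q\varphi(q)=3-2z-z^2$, the claim is that $6(y-p)\le\ln\frac3{3-2z-z^2}$. By (8), this logarithm is at least $6\omega$, where
$$\omega=\frac{z(2+z)}{3(6-2z-z^2)}\in\Big[0,\frac13\Big].$$
So it suffices to prove $H(p+\omega)\ge0$. Expanding, and then using $(p+\omega)^2\ge4p\omega$,
$$
\begin{aligned}
H(p+\omega)&=(1+3z)p^2-z(3-4\omega)p+\omega(3-2z-q\omega)+qp(p+\omega)^2\\
&\ge(1+3z+4q\omega)p^2-z(3-4\omega)p+\omega(3-2z-q\omega).
\end{aligned}
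$$
The last line is a quadratic in $p$ with positive leading coefficient. The negative of its discriminant is
$$\Delta=\omega(12+28z)-9z^2+4\omega^2\big[q^2(11-4\omega)-4z^2\big].$$
The bracket is at least $9q^2-4z^2=(3-5z)(3-z)$. We show that $\Delta\ge0$ in two cases.

*Case I: $z\le3/5$.* The bracket is nonnegative, so it suffices that $\omega(12+28z)\ge9z^2$. After clearing denominators, this follows from
$$24-94z+82z^2+27z^3=(24-100z+106z^2)+6z(2z-1)^2+3z^3>0,$$
where we used $100^2<4\cdot24\cdot106$.

*Case II: $z>3/5$.* Here $4\omega(3-z)\le16/5$, so $4\omega(3-5z)(3-z)\ge9-16z$. It thus suffices that $\omega(21+12z)\ge9z^2$. After clearing denominators, this follows from
$$14-39z+22z^2+9z^3=(14-43z+34z^2)+z(3z-2)^2>0,$$
where we used $43^2<4\cdot14\cdot34$. ∎

## Appendix B. Polynomial-Time Implementation

**Proposition 1.** *For every $\varepsilon>0$, a variant of Algorithm 1 earns at least $0.568-\varepsilon$ times the window LP and uses $\mathrm{poly}(|V|,j,1/\varepsilon)$ real arithmetic operations at request $j$.*

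*Proof.* Suppose that Step 1 instead draws $p$ uniformly from a fixed list $p^1,\dots,p^T$, independently of the history. Include this draw in the history before the matching decision. Lemmas 2, 3 and 5 did not use the fixed-point property, so they hold for each entry of the list.

After averaging over the list, condition (ii) of Lemma 1 at request $j$ fails by at most
$$\eta_j=\Big(\max_{i\in N(j)}\frac1T\sum_{k=1}^T\delta_i(p^k)-\frac1T\sum_{k=1}^T\langle p^k,\delta(p^k)\rangle\Big)^+.$$
Adding $\eta_j$ to $\beta_j$ in the proof of Lemma 1 gives $\mathrm{ALG}\ge0.568\,\mathrm{LP}-\sum_j\eta_j$.

We generate the list with Hedge (Freund and Schapire 1997). On any sequence of $T$ gain vectors in $[-R,R]^n$, its average regret is $O(R\sqrt{\log(2n)/T})$. In round $k$, simulate a fresh run on requests $1,\dots,j-1$ using the earlier lists. Give Hedge the vector (5) at $p^k$, with the expectation replaced by this one sample.

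The sample is conditionally unbiased, and its entries are bounded in absolute value by $R=\max_{i\in N(j)}r_i\le\mathrm{LP}$. The regret bound, Azuma's inequality and a union bound over $i$ give
$$\mathbb E[\eta_j]=O\Big(\mathrm{LP}\cdot\sqrt{\log(2|V|)/T}\Big).$$
Take $T=\lceil Kj^4\log(2|V|)/\varepsilon^2\rceil$ for a large absolute constant $K$. Then $\sum_j\mathbb E[\eta_j]\le\varepsilon\,\mathrm{LP}$. The lists are independent of the coins of the actual run, so we may condition on them, apply the bound above, and average. ∎
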